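# Sitting closer to friends than enemies: a tight bound for drawings and a faster algorithm for orderings

Claude

*Autonomous unpublished manuscript*

## Abstract

We study whether a signed graph on $n$ vertices can be placed on the real line so that every vertex is closer to its friends than to its enemies. Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk treated this through a vertex-ordering problem, for which they proved a single-exponential lower bound under the Exponential Time Hypothesis (ETH) and gave an $O^*(2^n)$ algorithm. We show that the two problems are not equivalent, and we improve the bounds for both. Under ETH, the geometric problem has no $2^{o(n\log n)}$ algorithm, and this is tight. The ordering problem can be solved deterministically in time $O((2-\varepsilon)^n)$ for an absolute constant $\varepsilon>0$.

## 1. Introduction

A *signed graph* $G=(V,E^+,E^-)$ has disjoint sets of positive and negative edges. The ends of a positive edge are *friends*, and the ends of a negative edge are *enemies*. Write $n=|V|$ and $m=|E^+|+|E^-|$. The notation $O^*$ hides polynomial factors.

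A *valid drawing* is a map $x:V\to\mathbb R$ such that $|x_u-x_v|<|x_u-x_w|$ whenever $v$ is a friend and $w$ an enemy of $u$. The inequalities are strict, so any valid drawing can be perturbed to an injective one. **Line Drawing** asks whether a valid drawing exists.

An ordering of $V$ is *feasible* if

> (★) any two friends lie on the same side of every enemy of either of them.

**Line Cluster Embedding** asks whether a feasible ordering exists. The left-to-right order of an injective valid drawing is feasible.

### Previous results

Kermarrec and Thraves [1] introduced valid drawings and solved the problem on the line for complete signed graphs. Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk [2] proved that Line Cluster Embedding is NP-complete, has no $2^{o(n+m)}$ algorithm under ETH, and is solvable in time $O^*(2^n)$. They transfer these results to Line Drawing through the statement that the two problems are equivalent. This is Theorem 2.1 in the arXiv version of [2], attributed there to [1].

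Later work concerns heuristics, other metric spaces and weighted graphs; see [4] for a recent account. For *weighted* graphs, Aracena and Thraves Caro [3] showed that the analogous ordering condition does not guarantee a drawing, and that a given ordering can be tested by linear programming. To my knowledge, neither running-time bound of [2] has been improved.

### New results

**Theorem 1.** Unless ETH fails, there is a constant $\delta>0$ such that Line Drawing cannot be solved in time $O(2^{\delta n\log n})$. It can be solved in time $2^{O(n\log n)}$.

**Theorem 2.** There is an absolute constant $\varepsilon>0$ such that Line Cluster Embedding can be solved deterministically in time $O((2-\varepsilon)^n)$. The algorithm outputs a feasible ordering if one exists.

The two theorems are compatible because the claimed equivalence fails for incomplete signed graphs.

**Proposition 3.** Some signed graph on 11 vertices has a feasible ordering but no valid drawing.

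The results of [2] about orderings are unaffected, but the $O^*(2^n)$ algorithm does not decide Line Drawing. Theorem 1 raises the lower bound for that problem from $2^{\Omega(n)}$ to the optimal $2^{\Omega(n\log n)}$. Theorem 2 improves the algorithm on the problem it does decide. The constant $\varepsilon$ is extremely small, so Theorem 2 is a qualitative statement that the base 2 is not optimal.

Sections 2, 3 and 4 are independent of each other.

## 2. Orderings and drawings differ

*Proof of Proposition 3.* Let $V=\{1,\dots,11\}$. Take the following edges together with their images under the symmetry $i\mapsto12-i$:

- positive: $\{1,2\},\{2,3\},\{3,4\},\{1,6\},\{3,7\},\{5,7\}$;
- negative: $\{2,4\},\{2,5\},\{4,5\},\{1,7\}$.

The natural order is feasible, by the following table and symmetry.

| vertex | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| friends | 2, 6 | 1, 3 | 2, 4, 7 | 3 | 7, 9 | 1, 11 |
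| enemies | 7 | 4, 5 | none | 2, 5 | 2, 4, 11 | none |

Suppose $x$ is an injective valid drawing, and write $u\prec v$ for $x_u<x_v$. By (★), vertex 3 lies between 2 and 4, and these three vertices lie on the same side of 5. So some $f\in\{2,4\}$ lies between 3 and 5. Symmetrically, some $c\in\{8,10\}$ lies between 7 and 9. Note that $f$ is an enemy of 5 and $c$ is an enemy of 7.

Reflect the drawing so that $3\prec f\prec5$. Since 5 and 9 are friends, $f\prec9$. If $9\prec c\prec7$, then $c\prec3$ because 3 and 7 are friends. This gives the cycle $3\prec f\prec9\prec c\prec3$. Hence $7\prec c\prec9$.

In particular $2\prec5$ and $7\prec10$. Applying (★) at each step,
$$2\prec5\ \Rightarrow\ 1\prec5\ \Rightarrow\ 1\prec7\ \Rightarrow\ 6\prec7,$$
$$7\prec10\ \Rightarrow\ 7\prec11\ \Rightarrow\ 5\prec11\ \Rightarrow\ 5\prec6.$$
Thus $3\prec f\prec5\prec7\prec c\prec9$. Validity at 5 and at 7 now gives
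$$x_9-x_5<x_5-x_f<x_7-x_3<x_c-x_7<x_9-x_5,$$
a contradiction. ∎

## 3. The tight bound for drawings

We use an intermediate problem. A *midpoint system* with range $M$ consists of

- integer variables $z$, each restricted to a nonempty list $L(z)\subseteq\{1,\dots,M\}$;
- *disequalities* $z\ne z'$ between distinct variables;
- *midpoint constraints* $a+b=2c$ on three distinct variables, each accompanied by the disequality $a\ne b$.

The *weight* of the system is the number of variables plus the number of midpoint constraints. Disequalities are not counted.

### 3.1 From midpoint systems to signed graphs

**Lemma 4.** Given a midpoint system of weight $w$ and range $M$, one can construct, in time polynomial in $w+M$, a signed graph with $O(w+M^2)$ vertices that has a valid drawing if and only if the system is satisfiable.

*Proof.* Put $R=20M+10$. The graph has the following parts.

1. **Ruler.** There are vertices $r_{-R},\dots,r_R$. The edges $r_ir_{i+1}$ are positive and the edges $r_ir_{i+2}$ are negative.
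2. **Pointers.** Each variable $z$ has a pointer $p_z$ with allowed set $20L(z)$ and a pointer $q_z$ with allowed set $20L(z)+5$. A pointer with allowed set $\Lambda$ is an enemy of every $r_i$ with $\operatorname{dist}(i,\Lambda)\ge2$.
3. **Twins.** A *hub* is a pointer or a vertex $r_i$ with $0\le i\le R-2$. Each hub $h$ has a new friend $h^*$, its twin. Twins have no enemies.
4. **Anchor.** A vertex $s$ is a friend of $r_0$ and of the twins of all pointers. It is an enemy of $r_{-R}$ and $r_R$.
5. **Guards.** Each variable $z$ has a guard $g_z$. It is a friend of $p_z$ and $q_z^*$, and an enemy of every $r_i$ with $i\equiv10\pmod{20}$. Each disequality $z\neq z'$ gives a negative edge $g_zg_{z'}$.
6. **Midpoint gadgets.** The gadget on hubs $(a,c,b)$ has two new vertices. Vertex $u$ is a friend of $c$ and $a^*$, and an enemy of $b$. Vertex $u'$ is a friend of $c$ and $b^*$, and an enemy of $a$. We put a gadget on $(p_a,p_c,p_b)$ for each constraint $a+b=2c$. We also put one on $(r_i,r_{(i+j)/2},r_j)$ for all even $i,j\in[0,R-2]$ with $j\ge i+4$.

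There are $O(w+M^2)$ vertices.

**From a solution to a drawing.** Identify variables with their values. Put $r_i$ at $i$, the anchor at $0$, both $p_z$ and $g_z$ at $20z$, and $q_z$ at $20z+5$. Put each twin at the position of its hub. In each gadget, put $u$ and $u'$ at distance $1/4$ from $c$, towards $a$ and towards $b$ respectively.

In a gadget write $D=|a-c|=|b-c|\ge2$. The following table shows that the drawing is valid.

| vertex | distance to friends | distance to enemies |
|---|---|---|
| ruler vertex or pointer | $\le1$ | $\ge2$ |
| anchor | $\le R-5$ | $R$ |
| guard | $\le5$ | $\ge10$ |
| gadget vertex | $\le D-1/4$ | $D+1/4$ |

**From a drawing to a solution.** Take an injective valid drawing and identify vertices with their positions. By (★), $r_{i+1}$ lies between $r_i$ and $r_{i+2}$. So we may assume $r_{-R}<\dots<r_R$.

Say that a hub has *index* $i$ if it lies in $(r_{i-2},r_{i+2})$ and is an enemy of both ends of this interval. By (★), all its friends then lie in the same interval. The hub $r_i$ has index $i$.

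*Each pointer $h$ has an index in its allowed set $\Lambda$.* Apply (★) along the positive path $r_0,s,h^*,h$. Both $s$ and $h$ are enemies of $r_{\pm R}$, so $r_{-R}<h<r_R$. Hence $r_i<h<r_{i+1}$ for some $i$. By (★), $h$ is an enemy of neither $r_i$ nor $r_{i+1}$. Elements of $\Lambda$ are at least 20 apart, so $i$ and $i+1$ are within distance 1 of the same $\lambda\in\Lambda$. Then $h$ has index $\lambda$.

Give each variable $z$ the value for which $p_z$ has index $20z$. This value lies in $L(z)$.

*The disequalities hold.* The guard $g_z$ lies in $(r_{20z-2},r_{20z+2})$ and is an enemy of $r_{20z\pm10}$. So its friend $q_z^*$ lies between $r_{20z-10}$ and $r_{20z+10}$. This forces $q_z$ to have index $20z+5$, whence $q_z^*>r_{20z+3}$. If two variables have the same value, the right one of their guards therefore separates the left one from a friend. By (★), these guards are not enemies.

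*The midpoint constraints hold.* Consider any gadget on hubs $(a,c,b)$ with indices $(i,k,j)$, where $j\ge i+4$. Then $a^*<b$ and $a<b^*$. Validity at $u$ and $u'$ gives $2u<a^*+b$ and $a+b^*<2u'$. Since $u$ and $u'$ are friends of $c$,
$$2r_{k-2}<r_{i+2}+r_{j+2},\qquad r_{i-2}+r_{j-2}<2r_{k+2}.\tag{1}$$

Now take the gadget of a midpoint constraint. Its indices $i,k,j$ are multiples of 20, and $i\neq j$ by the accompanying disequality. The gadget is symmetric, so assume $i<j$, and put $\ell=(i+j)/2$. Apply (1) to this gadget and to the ruler gadgets with indices $(i+4,\ell+4,j+4)$ and $(i-4,\ell-4,j-4)$:
$$2r_{k-2}<r_{i+2}+r_{j+2}<2r_{\ell+6},\qquad 2r_{\ell-6}<r_{i-2}+r_{j-2}<2r_{k+2}.$$
So $|k-\ell|<8$. Both numbers are multiples of 10, so $k=\ell$. ∎

### 3.2 Compressing 3-colouring into a midpoint system

Two ideas here come from the lower bounds for Graph Homomorphism and Subgraph Isomorphism [5]. One is to bundle logarithmically many colours into a word. The other is to guess how often each word occurs, so that only a permutation remains to be found.

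**Lemma 5.** Let $H$ be a graph with $N$ vertices and maximum degree at most 4. In time $2^{o(N)}$ one can construct $2^{o(N)}$ midpoint systems, each of weight $O(N/\log N)$ and range $O(N^{3/7})$, such that $H$ is 3-colourable if and only if one of them is satisfiable.

*Proof.* Assume $N$ is large, and put
$$t=\left\lfloor\tfrac1{20}\log_9N\right\rfloor,\qquad g=\lceil N^{1/14}\rceil,\qquad \Delta=8\lceil N^{6/7}\rceil.$$

**Packets.** Colour $H$ greedily with five colours. Split the colour classes into independent sets $V_1,\dots,V_K$ of size at most $\lceil N^{6/7}\rceil$, with $K\le N^{1/7}+5$.

For each $i<j$, split the edges between $V_i$ and $V_j$ into *packets* of $t$ edges, allowing one smaller packet. Call $i$ and $j$ the lower and upper *ends* of these packets. The total number of packets is at most $2N/t+K^2=O(N/\log N)$.

Two packets *meet* if they share an end. They *touch* if they share a vertex of $H$, which implies that they meet. A packet meets at most $\Delta$ packets and touches at most $8t$.

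**Groups.** We partition the packets into groups of size at most $g$ such that:

- **(G1)** Distinct packets in one group do not meet.
- **(G2)** If $P\in\Gamma$ touches $P'\in\Gamma'$, where $\Gamma\ne\Gamma'$, then no packet of $\Gamma\setminus\{P\}$ meets a packet of $\Gamma'\setminus\{P'\}$.

Start with $J=\lfloor2N/g\rfloor+17tg\Delta+1=O(N^{13/14}\log N)$ empty groups and insert the packets one at a time. When inserting $Q$, exclude

- the full groups (at most $\lfloor 2N/g\rfloor$);
- the groups containing a packet that meets $Q$ (at most $\Delta$);
- for each group $\Gamma'$ containing a packet that touches $Q$, all groups containing a packet that meets a member of $\Gamma'$ (at most $8tg\Delta$ in total);
- for each group $\Gamma'$ containing a packet that meets $Q$, all groups containing a packet that touches a member of $\Gamma'$ (at most $8tg\Delta$ in total).

Some group remains, and we put $Q$ in it. The second exclusion preserves (G1). A new violation of (G2) would have $Q$ in the touching pair or in the meeting pair, and the last two exclusions prevent this.

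**Guessing words.** A *word* is an element of $\{1,2,3\}^{2t}$. Fix an order of the at most $2t$ vertices of each packet. A word, read on a packet, then colours its vertices; surplus letters are ignored. The word *suits* the packet if this colouring is proper on the packet's edges.

For each group $\Gamma$, guess a multiset of $|\Gamma|$ words. Call its members the *tokens* of $\Gamma$. Since $9^t\le N^{1/20}$ and $\frac1{20}+\frac{13}{14}<1$, the number of joint guesses is at most
$$(g+1)^{9^tJ}=2^{o(N)}.$$
Discard a guess if some token suits no packet of its group. For every other guess we build one system.

**The system.** Put $\sigma_i=2\big((2K+1)i^2+i\big)$ for $1\le i\le K$. The sum $\sigma_i+\sigma_j$ determines $i+j$ and $i^2+j^2$, and hence determines $\{i,j\}$. The range is $M=\sigma_K=O(N^{3/7})$.

A token $\tau$ of $\Gamma$ has three variables $a_\tau,c_\tau,b_\tau$, with the constraints $a_\tau+b_\tau=2c_\tau$ and $a_\tau\ne b_\tau$. For each packet of $\Gamma$ that $\tau$ suits, with ends $i<j$, put
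$$\sigma_i,\qquad(\sigma_i+\sigma_j)/2,\qquad\sigma_j\tag{2}$$
into the lists of $a_\tau,c_\tau,b_\tau$ respectively.

These constraints hold exactly when $(a_\tau,c_\tau,b_\tau)$ is the triple (2) of one such packet. Indeed, $c_\tau$ identifies a unique packet of $\Gamma$, the sum forces $\{a_\tau,b_\tau\}=\{\sigma_i,\sigma_j\}$, and (G1) shows that $\sigma_j\notin L(a_\tau)$. We say that $\tau$ *sits on* this packet.

Add two further kinds of disequality.

- **(D1)** For distinct tokens $\tau,\tau'$ of one group, require $c_\tau\ne c_{\tau'}$.
- **(D2)** Let distinct packets $P\in\Gamma$ and $P'\in\Gamma'$ share a vertex $v\in V_i$. By (G1), $\Gamma\neq\Gamma'$. Let $\tau,\tau'$ be tokens of $\Gamma,\Gamma'$ which, read on $P,P'$ respectively, give $v$ different colours. Let $y=a_\tau$ if $i$ is the lower end of $P$, and $y=b_\tau$ otherwise. Define $y'$ from $\tau'$ and $P'$ in the same way. Require $y\ne y'$.

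The weight is four times the number of packets, so it is $O(N/\log N)$.

**Correctness.** Suppose a system is satisfied. By (D1), exactly one token sits on each packet, and it colours that packet properly. By (D2), these colourings agree on shared vertices. Every edge belongs to a packet, so $H$ is 3-colourable.

Conversely, take a proper 3-colouring of $H$. For each packet choose a word describing its colours. Consider the guess formed by these words, and seat each token on its own packet. Only (D2) needs checking.

Suppose a disequality arising from $P,P',v,\tau,\tau'$ fails, where $v\in V_i$, $\tau$ sits on $Q$ and $\tau'$ sits on $Q'$. Then $Q$ meets $Q'$. By (G2), $Q=P$ or $Q'=P'$; by symmetry assume $Q=P$. The common value of $y$ and $y'$ is then $\sigma_i$. So $Q'$ meets $P'$, and $Q'=P'$ by (G1). But then both tokens give $v$ its true colour, contrary to the definition of (D2). ∎

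### 3.3 Proof of Theorem 1

Under ETH there is $\delta_0>0$ such that 3-colouring of $N$-vertex graphs of maximum degree 4 has no $O(2^{\delta_0N})$ algorithm. This standard fact follows from the Sparsification Lemma [6] and the linear-size reductions of [7]; see also [5].

Lemmas 5 and 4 turn such a graph into $2^{o(N)}$ signed graphs, each with
$$n=O(N/\log N+N^{6/7})=O(N/\log N)$$
vertices. The graph is 3-colourable if and only if one of them has a valid drawing. We have $n\log n\le CN$ for an absolute constant $C$. An $O(2^{\delta n\log n})$ algorithm with $\delta<\delta_0/C$ would therefore contradict ETH.

For the upper bound, try all $n!$ left-to-right orders. As in [3], fixing the order turns validity into a system of strict homogeneous linear inequalities. By scaling, each may be required to hold with slack at least 1, so linear programming decides the system in polynomial time. ∎

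*Remark.* The last paragraph also puts Line Drawing in NP. Moreover, 3-colouring is itself a midpoint system with $M=3$ and no midpoint constraints, and for it Lemma 4 produces linearly many vertices and edges. So the NP-completeness and the exclusion of $2^{o(n+m)}$ algorithms stated in [2] do hold for Line Drawing, despite Proposition 3.

## 4. Feasible orderings faster than $2^n$

We list exponentially fewer than $2^n$ sets of size close to $n/2$. If a feasible ordering exists, one of these sets is a prefix of some feasible ordering. We then test each set cheaply.

A vertex without friends can be deleted and later appended at the end of the ordering. So assume that every vertex $v$ has a friend, and fix one, $f(v)$. Assume also that $V=[n]=\{1,\dots,n\}$ and that $n$ exceeds a suitable absolute constant.

Let $N^+[v]$ consist of $v$ and its friends, and let $N^-(v)$ be the set of its enemies. For $X\subseteq V$, call $X$ and $V\setminus X$ the two *sides*, and put
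$$\partial X=\{w: N^+[w]\text{ meets both sides}\}.$$
In this section $H$ denotes the binary entropy function.

### 4.1 Testing a candidate

Call $X$ a *feasible prefix* if it is a prefix of some feasible ordering. The next lemma combines the recurrence of [2] with a precomputed table of small sets, a device also used in [8].

**Lemma 6.** Fix $0<\beta<1/8$. After preprocessing in time $O^*(2^{H(1/2-\beta)n})$, the following holds for every fixed $0\le\alpha<1/8$. Given $X$ with $\big||X|-n/2\big|\le\alpha n+1$, one can decide in time $O^*(2^{H(\alpha+\beta)n})$ whether $X$ is a feasible prefix, and if so find a feasible ordering.

*Proof.* An ordering is feasible if and only if each vertex $v$ has no enemy in $\partial X_v$, where $X_v$ is the set of predecessors of $v$. Call $\emptyset$ *reachable*. Call a nonempty $X$ reachable if, for some $v\in X$, the set $X\setminus\{v\}$ is reachable and $v$ has no enemy in $\partial(X\setminus\{v\})$.

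The condition at $v$ says that no enemy $w$ of $v$ has members of $N^+[w]$ both before and after $v$. This is invariant under reversal. Hence $X$ is a feasible prefix if and only if both $X$ and $V\setminus X$ are reachable.

Tabulate reachability for all sets of size at most $(1/2-\beta)n$. To test $X$ or its complement, run the recurrence with memoisation until it reaches the table. This visits only sets obtained by deleting at most $(\alpha+\beta)n+2$ elements, and there are $O^*(2^{H(\alpha+\beta)n})$ of these. Backtracking gives the ordering. ∎

### 4.2 Loose vertices

Fix a feasible ordering $\pi:V\to[n]$. Let $I_w$ be the smallest real interval containing $\pi(N^+[w])$. Feasibility says that $\pi(v)\notin I_w$ whenever $v$ and $w$ are enemies.

Let $X$ be the prefix of size $k$, where $1\le k<n$. Let $c,c'$ be the vertices in positions $k,k+1$, and put
$$B=\partial X\cup N^+[c]\cup N^+[c'].$$
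Then $w\in\partial X$ if and only if $I_w\supseteq[k,k+1]$, and $w\in B$ if and only if $I_w$ meets $[k,k+1]$. Call a vertex $v$ *loose* for this prefix if
$$N^+[v]\subseteq\partial X\quad\text{and}\quad N^-(v)\cap B=\emptyset.$$

**Lemma 7.** Let $v$ have an enemy $t\in B$.

1. For each $u\in N^+[v]$, we have $v\in X$ if and only if $\pi(u)<\pi(t)$.
2. If $v\in\partial X$, then $v$ and $t$ are on opposite sides.

*Proof.* The interval $I_t$ meets $[k,k+1]$ and avoids $\pi(v)$. So $v\in X$ if and only if $\pi(v)<\pi(t)$. By (★), the latter is equivalent to $\pi(u)<\pi(t)$. For the second statement, apply the first to a friend $u$ on the side opposite to $v$. ∎

**Lemma 8.** Let $1\le g<\lfloor n/2\rfloor$ be an integer. If a feasible ordering exists, then at least one of the following holds.

- **(a)** Some feasible ordering has a prefix $X$ with $\big||X|-n/2\big|\le g+1$ and at most $2g+1$ loose vertices.
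- **(b)** Some feasible prefix $X$ of size $\lfloor n/2\rfloor$ satisfies $\big||X\cap[j]|-j/2\big|\ge g/2$ for some $j\in[n]$.

*Proof.* For a feasible $\pi$, define
$$J_v=\bigcap_{w\in N^+[v]}I_w\ \setminus\bigcup_{t\in N^-(v)}I_t.$$
This set contains $\pi(v)$. It is an interval: for each enemy $t$, the interval $I_t$ contains the point $\pi(t)\notin I_v$, so $I_v\setminus I_t$ is an interval.

Move each $v$ to any point of $J_v$ and break ties arbitrarily. The resulting ordering is feasible, because all of $N^+[w]$ stays inside $I_w$ and all enemies of $w$ stay outside it.

Let $L(s)$ and $R(s)$ count the vertices with $J_v\subseteq(-\infty,s)$ and $J_v\subseteq(s,\infty)$ respectively. Put $h=\lfloor n/2\rfloor-g$. Since $L(1)=0$ and $L(n+1)=n$, there is $k\in[n]$ with $L(k)<h\le L(k+1)$.

Suppose $R(k)\ge h$. The vertices counted by $L(k+1)$ have positions at most $k$, and those counted by $R(k)$ have positions at least $k+1$. So $h\le k\le n-h$. None of these vertices is loose for the prefix of size $k$, since a loose vertex has $J_v\supseteq[k,k+1]$. At most $n-2h\le2g+1$ vertices remain, and (a) holds.

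Suppose instead that $R(k)<h$, and let $W=\{v:k\in J_v\}$. We may move all of $W$ to the point $k$, in any order. So the $L(k)$ vertices on the left, together with any $\ell=\lfloor n/2\rfloor-L(k)$ vertices of $W$, form a feasible prefix. Here
$$\ell>g,\qquad |W|-\ell=\lceil n/2\rceil-R(k)>g.$$
Choose $j$ with $|W\cap[j]|=g$. The prefix may contain all of $W\cap[j]$ or none of it. The two resulting values of $|X\cap[j]|$ differ by $g$, so one of them gives (b). ∎

### 4.3 Listing prefixes with few loose vertices

**Lemma 9.** There are absolute constants $\mu,\delta>0$ such that one can list, in time $O^*(2^{(1-\delta)n})$, a family of sets containing every prefix of every feasible ordering for which at most $\mu n$ vertices are loose.

*Proof.* Put
$$K=1000,\qquad \mu=\frac{2^{-8K}}{128K^2},\qquad \sigma=\frac\mu8,\qquad\delta=\frac\mu{400}.$$
Let $X$ be an unknown prefix as in the statement, with associated $\pi,c,c',B$.

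**Step 1: packing wedges.** A *wedge* is a triple $(u,v,t)$ with $uv\in E^+$ and $vt\in E^-$. Greedily find a maximal family of vertex-disjoint wedges, and let $S$ be its vertex set.

Suppose $|S|\ge\sigma n$. Draw an arc from each wedge $(u,v,t)$ to the other wedge containing $f(t)$, if there is one. A digraph with out-degrees at most one has a 2-degenerate underlying graph, which we can 3-colour greedily. So we find at least $\sigma n/9$ wedges with no arcs between them.

Assign sides to all vertices outside these wedges in every possible way. For each selected wedge, either $f(t)$ has already been assigned or $f(t)=u$. One of its eight assignments therefore puts $v,t$ on one side and $u,f(t)$ on the other. This assignment is impossible by Lemma 7(2), since it gives $v,t\in\partial X$. We list the remaining sets, of which there are at most $2^n(7/8)^{\sigma n/9}\le2^{(1-\delta)n}$, and stop.

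From now on $|S|<\sigma n$. Let $A$ be the set of vertices outside $S$ that have a friend outside $S$, and let $D=V\setminus(S\cup A)$. The definitions and the maximality of the packing give:

- vertices of $A$ have all their friends in $S\cup A$ and all their enemies in $S$;
- vertices of $D$ have all their friends in $S$ and all their enemies in $S\cup D$.

Guess $c$, $c'$ and $S\cap\partial X$. There are at most $n^22^{\sigma n}$ guesses. The size bounds below hold for every guess, and $X$ will be listed for the correct one.

**Step 2: a decision tree.** We build a tree that queries the sides of vertices and branches on both answers. Its greedy rule is in the spirit of the Kleitman–Winston method [9]. First query all of $S$. At any later node, let $P\supseteq S$ be the set of queried vertices, and put
$$T=B\cap P\cap(S\cup D).$$
This set is known at the node. On $S$ it is determined by the guess, and for $t\in P\cap D$ all of $N^+[t]$ has been queried.

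Define a potential $\Phi$ as the sum of two counts:

- the number of pairs $(w,Z)$, where $w\in A$ and $Z$ is a side that meets $N^+[w]\cap P$;
- the number of vertices of $D$ with an enemy in $T$.

The potential never decreases, and it is at most $2n$.

While some answer for some unqueried vertex would increase $\Phi$ by at least $K$, fix one such vertex and answer, call that answer *designated*, and query the vertex. Cut off a branch once $r=\lceil8n/K\rceil$ queries of this kind have been made. At every node, $|P|\le\sigma n+r\le0.009n$.

A branch contains at most $2n/K\le r/4$ designated answers. For a uniformly random subset of $V$, each query receives its designated answer with probability $1/2$, independently of the past. By Hoeffding's inequality, the fraction of subsets reaching a cut-off leaf is at most $e^{-r/8}\le e^{-n/K}$. We list all these subsets.

Now fix any other leaf, and put $Y=V\setminus P$. Call $w\in A$ *unresolved* if $N^+[w]\cap P$ does not meet both sides. Since no answer increases $\Phi$ by $K$ or more, we have:

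- **(i)** Each $u\in Y\cap A$ belongs to $N^+[w]$ for at most $2(K-1)$ unresolved vertices $w$.
- **(ii)** Each $u\in Y\cap D$ is an enemy of at most $K-1$ vertices of $D$ that have no enemy in $T$.

For (ii), note that placing $u$ opposite to $f(u)$ would add $u$ to $T$.

We will list at most a fraction $e^{-\mu n/4}$ of the $2^{|Y|}$ completions of this leaf. Call $v\in Y$ *pinned* if it has a friend in $P$ and an enemy in $T$.

**Step 3: leaves with at least $n/4$ pinned vertices.** For each pinned $v$, choose a friend $u_v\in P$ and an enemy $t_v\in T$. The pairs $u_vt_v$ form a loopless multigraph on $P$ with at most $n$ edges. The ordering $\pi$ orients it acyclically. By Lemma 7(1), this orientation determines the side of every pinned vertex.

An acyclic orientation can be recovered from its out-degree sequence: repeatedly find a vertex of out-degree zero, orient its edges towards it, delete it and update the degrees. The number of possible sequences is at most
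$$\binom{n+|P|}{|P|}\le\left(\frac{1.009\,e}{0.009}\right)^{0.009n}\le2^{n/8}.$$
Enumerate these sequences, together with all assignments of the unpinned vertices of $Y$. This lists at most $2^{|Y|-n/8}$ completions.

**Step 4: leaves with fewer than $n/4$ pinned vertices.** Call $v\in Y$ *eligible* if it is not pinned and there is no $w\in P$ with $N^+[w]\cap Y=\{v\}$. There are at least $n-2|P|-n/4\ge n/2$ eligible vertices.

For each unresolved $w$ with $|N^+[w]\cap Y|\ge2$, fix a cyclic order on $N^+[w]\cap Y$. Write $s_w(v)$ for the successor of $v$ in this order.

We give each eligible $v$ a *pattern*: an assignment of sides to a subset of $Y$ containing $v$. It will have the following property.

> If $X$ agrees with the pattern of $v$, then $v$ is loose.

Use the first of the following cases that applies.

1. *$v$ has a friend $w\in S\setminus\partial X$.* Put $v$ opposite to $w$. The set $X$ never agrees with this pattern. In the remaining cases, all friends of $v$ in $S$ belong to $\partial X$.

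2. *$v\in D$.* Put $v$ opposite to $f(v)$, and put all its enemies in $Y$ on the same side as $v$.

   If $X$ agrees, then $N^+[v]\subseteq\partial X$. By Lemma 7(2), no enemy of $v$ in $Y$ belongs to $B$. Its enemies in $P$ lie in $S\cup D$, and they avoid $T$ because $v$ is not pinned. So they avoid $B$ too, and $v$ is loose.

3. *$v\in A$ has an enemy $t\in T$.* Since $v$ is not pinned, $N^+[v]\subseteq Y$, so $s_v(v)$ is defined. Put $v$ on the side of $t$, and $s_v(v)$ on the other side. By Lemma 7(2), $X$ never agrees with this pattern.

4. *$v\in A$ has no enemy in $T$.* All its enemies lie in $S$, so it has none in $B$. If $v$ has a friend in $P$, put $v$ opposite to one such friend. Otherwise put $v$ on a fixed side. For every unresolved $w\in N^+[v]$ with $|N^+[w]\cap Y|\ge2$, put $s_w(v)$ opposite to $v$.

   Suppose $X$ agrees, and let $w\in N^+[v]\cap A$. Then $w\in\partial X$, except possibly when $w$ is unresolved and $N^+[w]\cap Y=\{v\}$. In that case eligibility gives $w\notin P$, so $w=v$. All friends of $v$ then lie in $P$, and $v$ was placed opposite to one of them. So again $w\in\partial X$. Hence $v$ is loose.

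By (i) and (ii), each vertex of $Y$ occurs in at most $2K$ patterns, including its own. The patterns thus have total size at most $2Kn$, so at most $n/4$ of them have size greater than $8K$. At least $n/4$ have size at most $8K$, and each of these intersects at most $16K^2$ patterns, counting itself. Greedily select at least $n/(64K^2)$ of them with pairwise disjoint domains.

A uniformly random completion agrees with the selected patterns independently, with probability at least $2^{-8K}$ each. The expected number of agreements is at least $2\mu n$. By the Chernoff bound, the fraction of completions with at most $\mu n$ agreements is at most $e^{-\mu n/4}$.

List these completions. This can be done with polynomial delay by assigning one pattern domain at a time, since every pattern can be violated. If $X$ reaches this leaf, then it is listed, because it has at most $\mu n$ loose vertices.

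**Total.** Each tree has $O(2^{0.009n})$ nodes, and its leaves partition the subsets of $V$. Up to polynomial factors, the total time and output size are at most
$$2^{\sigma n}\cdot2^n\left(e^{-n/K}+e^{-\mu n/4}\right)\le2\cdot2^{(1-\mu/8)n}.$$
This proves the lemma. ∎

### 4.4 Proof of Theorem 2

Take $\mu$ and $\delta$ from Lemma 9. Choose constants $0<\beta\le\gamma\le\mu/3$ with
$$H(2\gamma)\le\delta/2,\qquad H(\beta)\le\gamma^2/4.$$
Put $g=\lfloor\gamma n\rfloor$. For large $n$ we have $2g+1\le\mu n$. Run the preprocessing of Lemma 6, and then test two families.

1. Test the sets listed by Lemma 9 whose size is within $g+1$ of $n/2$. By Lemma 6 with $\alpha=\gamma$, this takes time $O^*(2^{(1-\delta/2)n})$.

2. Test all sets of size $\lfloor n/2\rfloor$ that satisfy the inequality of Lemma 8(b) for some $j$. They can be enumerated by first choosing $j$ and $|X\cap[j]|$. By Hoeffding's inequality their number is at most
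$$2n\cdot2^ne^{-g^2/(2n)}=O^*(2^{(1-\gamma^2/2)n}).$$
By Lemma 6 with $\alpha=0$, testing them takes time $O^*(2^{(1-\gamma^2/4)n})$.

By Lemma 8, some test succeeds if and only if a feasible ordering exists. A successful test returns such an ordering. The total time is $O^*(2^{\theta n})$, where
$$\theta=\max\{H(1/2-\beta),\ 1-\delta/2,\ 1-\gamma^2/4\}<1.$$
Any $\varepsilon$ with $0<\varepsilon<2-2^\theta$ proves the theorem. ∎

## References

[1] A.-M. Kermarrec and C. Thraves. Can everybody sit closer to their friends than their enemies? MFCS 2011. Extended version: arXiv:1405.5023.

[2] M. Cygan, M. Pilipczuk, M. Pilipczuk and J. O. Wojtaszczyk. Sitting closer to friends than enemies, revisited. *Theory of Computing Systems* 56 (2015). arXiv:1201.1869.

[3] J. Aracena and C. Thraves Caro. The weighted sitting closer to friends than enemies problem in the line. arXiv:1906.11812.

[4] F. Arrepol, M. Soto-Gomez and C. Thraves Caro. Robinson spaces and their representation in low-dimensional metric spaces. arXiv:2602.21023.

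[5] M. Cygan, F. V. Fomin, A. Golovnev, A. S. Kulikov, I. Mihajlin, J. Pachocki and A. Socała. Tight lower bounds on graph embedding problems. *Journal of the ACM* 64 (2017). arXiv:1602.05016.

[6] R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63 (2001), 512–530.

[7] M. R. Garey, D. S. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. *Theoretical Computer Science* 1 (1976), 237–267.

[8] A. Ambainis, K. Balodis, J. Iraids, M. Kokainis, K. Prūsis and J. Vihrovs. Quantum speedups for exponential-time dynamic programming algorithms. SODA 2019.

[9] D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. *Discrete Mathematics* 41 (1982), 167–172.
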